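\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\pref}{Pref}

\title{Stallings sections from coset representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 20F10, 20E08, 68Q45

\medskip

Keywords: Stallings sections, virtually free groups, rational languages, cuts
\end{center}

\begin{abstract}
A short proof is given of the theorem of Silva, Soler-Escriv\`a and Ventura which characterizes finitely generated virtually free groups by the existence of a Stallings section. The section is defined by a single formula, from a free subgroup of finite index and a set of coset representatives. The converse is proved directly on the Cayley graph. Neither graphs of groups nor the Muller--Schupp Theorem are needed.
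\end{abstract}

\section{Introduction}

Edge folding \cite{Sta} turns a finite set of elements of a free group into an automaton which reads every reduced word of the subgroup they generate. To make folding work in another group $G$, Silva, Soler-Escriv\`a and Ventura \cite{SSV} replaced the reduced words by a {\em Stallings section}. This is a rational language of representatives, closed under inversion, in which the words for each $g \in G$ form a rational language, and every word for $gh$ arises by free reduction from a word for $g$ followed by a word for $h$. Their main result \cite[Theorem 7.1]{SSV} says that, among finitely generated groups, such a language exists exactly for the virtually free ones.

That theorem is quoted in \cite{CT,DW2}, and we know of no proof other than the original. Both of its implications rest on deep results. To obtain a section, $G$ is decomposed as a finite graph of finite groups \cite{KPS}, which requires Stallings' theorem on ends. The axioms are then carried through amalgams and HNN extensions by two inductions on reduced forms. For the converse, a pushdown automaton is built for the word problem and the Muller--Schupp Theorem \cite{MS,Dun2} is applied.

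What prevents us from using the free subgroup directly? Let $K$ be a lift to the free group on the generators of a free subgroup of finite index, and let $T$ be a set of words representing its cosets. The normal form $KT$ is classical, and related languages characterize virtually free groups: see the broomlike combings of Bridson and Gilman \cite{BG}, called quasi-isometric sections in \cite{DW1}. In general $KT$ is not closed under inversion, and free reduction is not enough to multiply its words. Our main observation is that both defects disappear if words may start, as well as end, at any coset. The reduced forms of the words in
$$T\inv K T$$
constitute a Stallings section, because $(t\inv k t')(t'^{-1}k't'')$ cancels to $t\inv kk't''$.

If the Muller--Schupp Theorem is granted, as it is in \cite{SSV}, the converse takes a few lines (Remark \ref{short}) and the whole proof fits on a page. That citation carries the difficulty of the converse, however, so we prove the converse without it. The plan of passing from nested cuts to a tree is Dunwoody's \cite{Dun1}, and was used by Diekert and Wei\ss\ \cite{DW1} in their self-contained proof of the Muller--Schupp Theorem. We select the cuts by the method of Bergman \cite{Berg} and Bowditch--Dunwoody \cite{Bow}, for which see also Dicks \cite{Dic}. These tools are known, and we prove all that we use. The section then shows that the stabilizers are finite, by a count along one of its words. Ends, accessibility, tree decompositions and graphs of groups play no role.

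Section 2 fixes notation and lists the facts taken from the literature. In Section 3 we construct the section, and extract from an arbitrary section the one property needed for the converse. Sections 4 and 5 deal with cuts and trees, and the theorem is proved in Section 6. Section 7 shows that the construction also supplies the extendable sections used in \cite{SSV} for applications.

\section{Preliminaries}

We keep the notation of \cite{SSV}. In particular, homomorphisms are written on the right. Groups act on the left.

Let $A$ be a finite alphabet and $\wt{A} = A \cup A\inv$. The free reduction of $u \in \wt{A}^*$ is denoted by $\oo{u}$. The set $R_A$ of reduced words, with the product $(u,v) \mapsto \oo{uv}$, is the free group on $A$. We write $\pref(u)$ for the set of prefixes of $u$, including the empty word $1$ and $u$ itself. Reduction, inversion and $\pref$ are applied to languages word by word.

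An {\em m-epi} is a surjective homomorphism $\pi:\wt{A}^* \to G$ onto a group such that $a\inv\pi = (a\pi)\inv$ for all $a \in A$. Its {\em Cayley graph} $\Gamma$ is the simple undirected graph with vertex set $G$ in which distinct $g,h$ are adjacent when $g\inv h \in \wt{A}\pi$. It is connected and locally finite, and its distance $d$ is invariant under left translation.

A language is {\em rational} if a finite automaton recognizes it, and {\em effectively constructible} if such an automaton can be computed from the data. We use Kleene's Theorem, Schreier's lemma that a subgroup of finite index in a finitely generated group is finitely generated, and the two elementary results below.

\begin{theorem}[\cite{Ben}]\label{benois}
From a finite automaton recognizing $L \subseteq \wt{A}^*$ one can compute a finite automaton recognizing $\oo{L}$.
\end{theorem}

\begin{theorem}[{\cite[I.3.3, Theorem 4]{Ser}}]\label{free}
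A group which acts on a tree with trivial vertex stabilizers and without inverting any edge is free.
\end{theorem}

\section{Stallings sections}

Fix an m-epi $\pi:\wt{A}^* \to G$. For $S \subseteq R_A$ and $g \in G$, put $S_g = S \cap g\pi\inv$. Following \cite{SSV}, we call $S$ a {\em Stallings section} for $\pi$ if:
\begin{itemize}
\item[(S0)] $S$ is rational and effectively constructible, $S\inv = S$ and $S\pi = G$;
\item[(S1)] each $S_g$ is rational, and effectively constructible from a word representing $g$;
\item[(S2)] $S_{gh} \subseteq \oo{S_gS_h}$ for all $g,h \in G$.
\end{itemize}

Suppose that $G$ has a free subgroup $F$ of finite index $m$. By Schreier's lemma, $F$ has finite rank. Choose words $w_1,\ldots,w_r$ representing a basis of $F$, and a set $T$ of $m$ words representing the right cosets of $F$. Let
$$K = \oo{\{w_1,w_1\inv,\ldots,w_r,w_r\inv\}^*}$$
be the subgroup of $R_A$ generated by the $\oo{w_i}$.

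\begin{theorem}\label{build}
The language $S = \oo{T\inv KT}$ is a Stallings section for $\pi$, and $|S_g| \leq m$ for every $g \in G$.
\end{theorem}

\begin{proof}
We have $S\inv = S$, and Theorem \ref{benois} provides an automaton for $S$.

Since $F$ is free, $w_i\pi \mapsto \oo{w_i}$ extends to a homomorphism $F \to K$, which is inverse to the restriction of $\pi$ to $K$. Thus every element of $G$ equals $(kt)\pi$ for a unique pair $(k,t) \in K \times T$. Given $t \in T$ and $g \in G$, we may therefore define $k_{t,g} \in K$ and $t\cdot g \in T$ by
$$(t\pi)g = \bigl(k_{t,g}\,(t\cdot g)\bigr)\pi.$$
Uniqueness gives
\begin{equation}\label{fibre}
S_g = \bigl\{\, \oo{t\inv\, k_{t,g}\,(t\cdot g)} \mid t \in T \,\bigr\}
\end{equation}
and the Reidemeister--Schreier rules
\begin{equation}\label{rules}
t\cdot gh = (t\cdot g)\cdot h, \qquad k_{t,gh} = \oo{k_{t,g}\,k_{t\cdot g,h}}.
\end{equation}
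By (\ref{fibre}) we have $1 \leq |S_g| \leq m$, which completes (S0). Starting from $t \cdot 1 = t$ and $k_{t,1} = 1$, the rules (\ref{rules}) compute the finite set (\ref{fibre}) from any word for $g$. They need only the finite table of values $t\cdot a\pi$ and $k_{t,a\pi}$ $(t \in T,\ a \in \wt{A})$. This proves (S1). Finally, for each $t \in T$ we put $t' = t\cdot g$ and get
$$\oo{t\inv\, k_{t,gh}\,(t\cdot gh)} = \oo{\bigl(t\inv\, k_{t,g}\,t'\bigr)\bigl(t'^{-1}\,k_{t',h}\,(t'\cdot h)\bigr)} \in \oo{S_gS_h},$$
which is (S2).
\end{proof}

In the opposite direction, we shall use a section only through the next lemma. It is a form of Manning's bottleneck property \cite{Man}.

\begin{lemma}\label{neck}
Let $S$ be any Stallings section for $\pi$. There is a finite set $D \subseteq G$ with the following property: if $g \neq 1$, $u \in S_g$ and $p \in \pref(u)\pi$, then every path from $1$ to $g$ in $\Gamma$ meets $pD$.
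\end{lemma}

\begin{proof}
For $a \in \wt{A}$, take a finite automaton recognizing $S_{a\pi}$. For each state $q$ from which a terminal state can be reached, fix a word $z_q$ leading from $q$ to one. Every $v \in \pref(S_{a\pi})$ satisfies $vz_q \in S_{a\pi}$ for some $q$, so that $v\pi = (az_q\inv)\pi$. Hence the set
$$B = \bigcup_{a \in \wt{A}} \pref(S_{a\pi})\pi$$
is finite. Put $D = B\inv$.

Consider a path $1 = g_0, g_1, \ldots, g_n = g$, with $g_i = g_{i-1}(a_i\pi)$ and $a_i \in \wt{A}$. Repeated use of (S2) gives $u = \oo{u_1\cdots u_n}$ with $u_i \in S_{a_i\pi}$. Deleting a factor $aa\inv$ from a word $v$ does not enlarge $\pref(v)\pi$, and so
$$p \in \pref(u_1\cdots u_n)\pi \subseteq g_0B \cup \cdots \cup g_{n-1}B.$$
Thus $g_i \in pD$ for some $i$.
\end{proof}

\section{Cuts}

For a set $X$ of vertices of a connected graph, let $X^c$ be its complement and let the {\em boundary} $\delta X$ be the set of edges between $X$ and $X^c$. We call $X$ a {\em cut} if $\delta X$ is finite. The cuts form a Boolean algebra. A cut is {\em tight} if $X$ and $X^c$ are nonempty and induce connected subgraphs. Two sets $X,Y$ are {\em nested} if one of $X \cap Y$, $X \cap Y^c$, $X^c \cap Y$, $X^c \cap Y^c$ is empty.

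The first lemma is standard, and we recall the argument of Thomassen and Woess \cite{TW}.

\begin{lemma}\label{tight}
Let $e$ be an edge of a connected graph $\Delta$ and let $k \geq 0$. Only finitely many tight cuts $X$ satisfy $e \in \delta X$ and $|\delta X| \leq k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k = 0$ being vacuous. For such a cut, $X$ and $X^c$ remain connected in $\Delta - e$. If $\Delta - e$ is disconnected, they are its two components. Otherwise, fix a path in $\Delta - e$ joining the endpoints of $e$. Then $X$ is a tight cut of $\Delta - e$ whose boundary has at most $k-1$ edges, one of them on this path. The induction hypothesis leaves finitely many possibilities.
\end{proof}

We now work in the Cayley graph $\Gamma$. For disjoint cuts $U,V$, let $\langle U,V\rangle$ be the sequence whose $n$th term $(n \geq 1)$ is the number of pairs in $U \times V$ at distance $n$. This number is finite, since both points of such a pair lie within distance $n$ of an edge of $\delta U$. Sequences are added termwise and ordered lexicographically, which is a total order compatible with addition. The {\em weight} of a cut $X$ is
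$$\|X\| = \langle X,X^c\rangle,$$
and its first term is $|\delta X|$.

A cut $X \neq \emptyset, G$ is {\em thin} if neither $X$ nor $X^c$ is a union of two cuts of weight less than $\|X\|$. Weight and thinness are preserved by complement and by left translation. The weight is a variant of Bergman's \cite{Berg}, and the next lemma is a version of the result of Bowditch and Dunwoody \cite[8.1]{Bow}; see also \cite[Section 5]{Dic}.

\begin{lemma}\label{thin}
\begin{itemize}
\item[(i)] The thin cuts generate the Boolean algebra of cuts of $\Gamma$.
\item[(ii)] Any two thin cuts are nested.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Call a cut {\em bad} if it lies outside the subalgebra generated by the thin cuts. Suppose that bad cuts exist, and let $k$ be the least size of their boundaries.

A bad cut $X$ with $|\delta X| = k$ is tight. Otherwise $X$ or $X^c$ would split into two nonempty parts with no edge between them. Their boundaries would be nonempty and would partition $\delta X$, so neither part would be bad, and nor would $X$.

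Every tight cut has a translate with a boundary edge at the vertex $1$. By Lemma \ref{tight}, the bad cuts with $|\delta X| = k$ thus have finitely many weights, and so there is a bad cut $X$ of least weight. As $X$ is not thin and $X \neq \emptyset, G$, either $X$ or $X^c$ is a union of two cuts of smaller weight. These are not bad, so $X$ is not bad, a contradiction.

(ii) Let $X,Y$ be thin with $\|X\| \leq \|Y\|$, and suppose that
$$P = X \cap Y,\quad P' = X^c \cap Y^c,\quad Q = X \cap Y^c,\quad Q' = X^c \cap Y$$
are all nonempty. Sorting pairs of vertices according to these four sets, we obtain
\begin{align}
\|X\| + \|Y\| &= \|P\| + \|P'\| + 2\langle Q,Q'\rangle > \|P\| + \|P'\|, \label{pp}\\
\|X\| + \|Y\| &= \|Q\| + \|Q'\| + 2\langle P,P'\rangle > \|Q\| + \|Q'\|. \label{qq}
\end{align}
Since $Y = P \cup Q'$ is thin, one of $P,Q'$ has weight at least $\|Y\|$. Exchanging $X$ and $X^c$ if necessary, we assume that it is $P$. Then $\|P'\| < \|X\| \leq \|Y\|$ by (\ref{pp}). Now $X^c = P' \cup Q'$ and $Y^c = P' \cup Q$, so thinness forces $\|Q'\| \geq \|X\|$ and $\|Q\| \geq \|Y\|$. This contradicts (\ref{qq}).
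\end{proof}

\section{Actions on trees}

Nested sets give rise to a tree, as shown by Dunwoody \cite[Theorem 2.1]{Dun1}. We describe its vertices as orientations, in the manner of Dicks--Dunwoody and Roller; see \cite[Section 4]{Dic}.

\begin{lemma}\label{tree}
Let $\E$ be a family of pairwise nested nonempty subsets of $G$, closed under complement and left translation. Put $\E_g = \{X \in \E \mid g \in X\}$, and assume that $\E_g \setminus \E_h$ is finite for all $g,h \in G$. Then $G$ acts on a tree which has the sets $\E_g = g\E_1$ among its vertices, the distance from $\E_g$ to $\E_h$ being $|\E_g \setminus \E_h|$.
\end{lemma}

\begin{proof}
An {\em orientation} is a subset of $\E$ which contains exactly one set from each pair $\{X,X^c\}$ and has no two disjoint members. Each $\E_g$ is an orientation. Join two orientations by an edge labelled $\{X,X^c\}$ if they differ only on that pair. The group $G$ acts on the resulting graph.

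A pair $\{X,X^c\}$ labels at most one edge. Indeed, from any other pair $\{Y,Y^c\}$ the endpoints of such an edge must select a set meeting both $X$ and $X^c$, and by nestedness at most one of $Y,Y^c$ does so. A cycle would use each label an even number of times, so the graph is a forest.

The members of $\E_g \setminus \E_h$ are nested, contain $g$ and miss $h$. Hence they form a chain $X_1 \subsetneq \cdots \subsetneq X_n$. Starting from $\E_g$, replace $X_1,\ldots,X_n$ by their complements, in this order. At every stage we have an orientation: two members which share neither $g$ nor $h$ must be $X_i^c$ and $X_j$ with $i < j$, and these meet. We obtain a path of length $n$ from $\E_g$ to $\E_h$, which is a geodesic since its labels are distinct. So all the $\E_g$ lie in one component, and this is the required tree.
\end{proof}

The next lemma is the easy implication of the theorem of \cite{KPS}. Its proof is the usual permutation argument \cite[II.2.6]{Ser}, expressed through coverings as in the approach of \cite{SW}.

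\begin{lemma}\label{cover}
If a finitely generated group $G$ acts on a tree $\Theta$ with finite vertex stabilizers, then $G$ is virtually free.
\end{lemma}

\begin{proof}
Take a finite subtree containing a vertex and its images under a finite set of generators. The union of its translates is an invariant subtree with finitely many orbits of vertices and edges. We replace $\Theta$ by this subtree and subdivide every edge. Now no edge is inverted, the vertex stabilizers $G_x$ are still finite, and their orders all divide some $n \geq 1$.

For one vertex $x$ in each orbit, take $n/|G_x|$ copies of $G$ and map each of them onto the orbit by $g \mapsto gx$. The disjoint union $\Omega$ of all these copies is a free $G$-set. It maps equivariantly onto the vertex set of $\Theta$, and every fibre $\Omega_x$ has $n$ points.

For one edge $e = \{x,y\}$ in each orbit, the stabilizer $G_e$ acts freely on both $\Omega_x$ and $\Omega_y$, so there is a $G_e$-equivariant bijection between them. Join corresponding points by edges and add all their $G$-translates. Above each edge of $\Theta$ we get a perfect matching of the two fibres, so $\Omega$ becomes an $n$-sheeted covering of $\Theta$. Since $\Theta$ is a tree, $\Omega$ is a disjoint union of $n$ trees. The stabilizer of one of them has index at most $n$ in $G$, and it is free by Theorem \ref{free}.
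\end{proof}

\section{Virtually free groups}

We are ready for the theorem of Silva, Soler-Escriv\`a and Ventura. The statement includes independence of the generators \cite[Proposition 3.1]{SSV}.

\begin{theorem}\label{main}
For a finitely generated group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is virtually free;
\item[(ii)] every m-epi onto $G$ admits a Stallings section;
\item[(iii)] some m-epi onto $G$ admits a Stallings section.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem \ref{build}, and (ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Let $S$ be a Stallings section for $\pi$, and take $D$ as in Lemma \ref{neck}. Since $\Gamma$ is connected and locally finite, the singletons of $D$ and the components of $\Gamma - D$ partition $G$ into finitely many cuts, which we call {\em blocks}. By Lemma \ref{thin}(i), the blocks are Boolean combinations of a finite set $\C$ of thin cuts, which we take closed under complement. So whenever $x$ and $y$ lie in different blocks, some $X \in \C$ contains $x$ and misses $y$.

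Let $\E = \{pX \mid p \in G,\ X \in \C\}$. Its members are pairwise nested by Lemma \ref{thin}(ii). Let $W$ be the finite set of endpoints of the edges in $\bigcup_{X \in \C}\delta X$. For $X \in \C$ we have:
\begin{equation}\label{near}
\text{if $y$ is an endpoint of an edge of $\delta(pX)$, then $p \in yW\inv$.}
\end{equation}
Every member of $\E_g \setminus \E_h$ has a boundary edge on a fixed path from $g$ to $h$, so $\E_g \setminus \E_h$ is finite by (\ref{near}). Thus $G$ acts on the tree $\Theta$ given by Lemma \ref{tree}.

Let $g \neq 1$ and choose $u \in S_g$. For each $p \in \pref(u)\pi$, Lemma \ref{neck} says that every path between the distinct vertices $p\inv$ and $p\inv g$ meets $D$. These vertices therefore lie in different blocks, and so $pX \in \E_1 \setminus \E_g$ for some $X \in \C$. A member of $\E$ has nonempty boundary, so by (\ref{near}) it arises in this way from at most $|W|$ elements $p$. As $\pref(u)\pi$ contains the vertices of a path from $1$ to $g$, we conclude that
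$$d(1,g) < |\pref(u)\pi| \leq |W|\,|\E_1 \setminus \E_g| = |W|\,d_\Theta(\E_1,g\E_1).$$
If $g$ fixes a vertex $v$ of $\Theta$, the right-hand side is at most $2|W|\,d_\Theta(\E_1,v)$. Hence the stabilizer of $v$ lies in a ball of $\Gamma$ and is finite. By Lemma \ref{cover}, $G$ is virtually free.
\end{proof}

\begin{remark}\label{short}
A reader who accepts that finitely generated groups with context-free word problem are virtually free \cite{MS,Dun2} can deduce (iii) $\Rightarrow$ (i) without Lemma \ref{neck} and Sections 4 and 5. The argument condenses the pushdown construction of \cite{SSV}. Fix $s \in S_1$ and consider the rational relation
$$\rho = \Bigl(\,\bigcup_{a \in \wt{A}} \{a\} \times S_{a\pi}\Bigr)^{+}(1,s\inv) \subseteq \wt{A}^* \times \wt{A}^*.$$
If $(u,v) \in \rho$ and $\oo{v} = 1$, then $u\pi = v\pi = 1$. Conversely, (S2) provides such a $v$ for each nonempty $u \in 1\pi\inv$. The language $\{v \mid \oo{v} = 1\}$ is context-free, and so is its inverse image under a rational relation \cite[Chapter III]{Bers}. Adding the empty word, we see that $1\pi\inv$ is context-free.
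\end{remark}

\section{Sections with further properties}

The section of Theorem \ref{build} can be computed from any finite presentation of a virtually free group. One lists the subgroups of finite index with their Reidemeister--Schreier presentations, and enumerates Tietze transformations of all of them in parallel until a presentation without relators appears. This yields the $w_i$ and $T$, and the table needed for (S1) is then found by enumerating consequences of the relators.

To detect subgroups of finite index, \cite[Section 8]{SSV} uses {\em extendable} sections. These are the Stallings sections $S$ in which each $u \in S$ admits some $v \in R_A$ with $uv^* \subseteq S$ and $u \in \pref(S_{(uv^nu\inv)\pi})$ for all large $n$. Finite groups are handled there directly, with $S = R_A$, while infinite groups require a second induction over amalgams and HNN extensions. This induction can also be avoided.

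\begin{proposition}
For an infinite finitely generated virtually free group, the choices in Theorem \ref{build}, including that of $\pi$, can be made so that $S$ is extendable.
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_r$ be a basis of $F$, where $r \geq 1$. Let $1 = g_0,\ldots,g_{m-1}$ represent the right cosets of $F$, and put $g_m = x_1$. Take $A = \{a_1,\ldots,a_m,b_2,\ldots,b_r\}$, with $a_i\pi = g_{i-1}\inv g_i$ and $b_j\pi = x_j$. Choose $w_1 = a_1\cdots a_m$, $w_j = b_j$ for $j \geq 2$, and $T = \pref(w_1) \setminus \{w_1\}$.

Let $u = \oo{t\inv kt'} \in S$. The word $c = \oo{t'^{-1}w_1t'}$ is a cyclic permutation of $w_1$. Since $c$ and $c\inv$ begin with different letters, we can choose $v = c^{\varepsilon}$ $(\varepsilon = \pm 1)$ so that $uv$ is reduced. For all $n \geq 0$, the words
$$uv^n = \oo{t\inv k w_1^{\varepsilon n}t'} \qquad\text{and}\qquad \oo{uv^nu\inv} = \oo{t\inv kw_1^{\varepsilon n}k\inv t}$$
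lie in $S$, and the second begins with $u$ as soon as $n \geq |u|$.
\end{proof}

\end{document}
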